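\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem*{corollary}{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\begin{center}
{\Large\bf Convex Hypersurfaces with Nonnegative\\[4pt] Scalar Curvature in $\Hy^{n+1}$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Using a mountain pass argument for a function of two points, we prove that a complete, convex, immersed hypersurface with nonnegative scalar curvature in $\Hy^{n+1}$, $n\ge3$, is properly embedded and bounds a convex body. We then prove that its asymptotic boundary has topological dimension at most $n-3$. The curvature bound and the dimension bound are both optimal. The special case of nonnegative Ricci curvature answers the question of Alexander and Currier on immersed hypersurfaces.
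\end{abstract}

\section{Introduction}

Let $\phi:M^n\to\Hy^{n+1}$ be a smooth immersion of a connected manifold, with principal curvatures $\kappa_1\le\dots\le\kappa_n$, and let $\sigma_2=\sum_{i<j}\kappa_i\kappa_j$. For a suitable unit normal, each of the following pointwise conditions implies the one above it:
$$
\begin{array}{ll}
\kappa_i\ge0 & \text{\em convexity}\\
\kappa_i\ge0,\quad \sigma_2\ge n(n-1)/2 & \text{\em convexity and nonnegative scalar curvature}\\
\kappa_i\sum_{j\ne i}\kappa_j\ge n-1 & \text{\em nonnegative Ricci curvature}\\
\kappa_i\kappa_j\ge1\quad (i\neq j) & \text{\em nonnegative sectional curvature.}
\end{array}
$$
In Euclidean space a complete convex hypersurface that is not flat bounds a convex body, by Sacksteder's extension \cite{Sack} of the theorems of Hadamard and Stoker. In hyperbolic space convexity implies embeddedness for compact hypersurfaces \cite{dCW}, but not for complete ones. One therefore asks how much intrinsic curvature forces embeddedness, and how large the asymptotic boundary $\partial_\infty\phi(M)$ can then be.

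For embedded hypersurfaces with nonnegative sectional curvature, Epstein \cite{Eps2} and Alexander and Currier \cite{AlCu,AlCu2} showed that there are at most two points at infinity. Bonini, Ma and Qing proved in \cite{BMQ1} that nonnegative sectional curvature implies embeddedness, apart from coverings of tubes in $\Hy^3$. In \cite{BMQ2} they extended the two point theorem to properly embedded hypersurfaces with nonnegative Ricci curvature. Whether that extension holds for immersions was asked in \cite{AlCu2} and again in \cite{BMQ2}. We show that, for convex hypersurfaces, the scalar curvature already controls both embeddedness and the asymptotic boundary.

\begin{maintheorem}
Let $n\ge3$ and let $\phi:M^n\to\Hy^{n+1}$ be a complete, convex, immersed hypersurface with nonnegative scalar curvature. Then $M$ is simply connected, $\phi$ is a proper embedding onto the boundary of a convex body, and $\partial_\infty\phi(M)$ has topological dimension at most $n-3$.
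\end{maintheorem}

Neither properness nor an upper bound on the curvature is assumed. To see that the theorem is sharp, consider the tube of radius $r$ about a totally geodesic $\Hy^k$. It is strictly convex, with scalar curvature
$$
\frac{(n-k)(n-k-1)}{\sinh^2r}-\frac{k(k-1)}{\cosh^2r}.
$$
For $k=n-1$ the tube has nontrivial coverings. Hence embeddedness fails for $n=2$, and it fails for every $n$ if the lower bound $0$ is replaced by any negative number. For $k=n-2$ and small $r$ the scalar curvature is positive and the asymptotic boundary is $\Sp^{n-3}$. Convexity cannot be dropped either, since a thin tube about a closed curve with a double point has positive scalar curvature.

\begin{corollary}
Let $n\ge3$.
\begin{enumerate}
\item A complete, noncompact, immersed hypersurface in $\Hy^{n+1}$ with nonnegative Ricci curvature is properly embedded. Either it has a single point at infinity, or it is a tube about a geodesic.
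\item A complete, convex, immersed hypersurface with nonnegative scalar curvature in a complete hyperbolic $(n+1)$-manifold is $\pi_1$-injective.
\end{enumerate}
\end{corollary}

The Main Theorem is an extrinsic counterpart of the theorem of Schoen and Yau \cite{SY}, completed in \cite{LUY,CL}. That theorem says that a conformal immersion into $\Sp^n$ of a complete $n$-manifold with nonnegative scalar curvature is injective and omits a set of Hausdorff dimension at most $(n-2)/2$. In \cite{BMQ1} it is applied to the horospherical metric of the hypersurface. This is not possible here: for $n\ge5$ the tubes about $\Hy^{n-2}$ have horospherical metrics of negative scalar curvature, and their asymptotic boundaries exceed the bound $(n-2)/2$.

To prove embeddedness we study a function $Q$ on $M\times M$ that measures the signed distance between two tangent horospheres. If $\phi$ is not embedded, then $Q$ has a mountain pass. On the other hand, critical points with disjoint horoballs have index at least two, because the inner parallel hypersurfaces are strictly $(n-1)$-convex. This estimate degenerates when the horoballs touch, which corresponds to a collapse of the hypersurface onto a subspace of codimension two. We exclude such a collapse in Section 3, using the bottom of the spectrum of $\Hy^{n-1}$. To bound the dimension we span an $(n-2)$-dimensional piece of the asymptotic boundary by a minimal variety. The convex body must then thicken along this variety faster than a positive superharmonic function allows.

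Several ingredients have earlier sources. The horospherical metric is from \cite{Eps1,EGM}, and the lifting of half-spaces is from the theory of hyperbolic ends \cite{KP,Sm}. The use of partial convexity in Morse theory goes back to \cite{Sha,Wu,Gr}. Recently You and Zhang \cite{YZ} used strict $(n-1)$-convexity to construct immersed fillings of closed hypersurfaces in $\R^{n+1}$. Our treatment of limits of minimal varieties follows White \cite{Wh}.

We do not estimate the Hausdorff dimension of the asymptotic boundary. It would be interesting to know whether it is always less than $n-2$.

\section{Calculations for Parallel Hypersurfaces}

Throughout, $n\ge3$ and $\Hy^{n+1}$ is the upper sheet of $\{\ip xx=-1\}$ in Minkowski space $\R^{1,n+1}$. The unit normal $\nu$ and the shape operator $A$ are related by $d\nu=d\phi\circ A$, and $g$ is the induced metric. We call $\phi$ \emph{admissible} if
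\begin{equation}\label{adm}
0\le\kappa_1\le\dots\le\kappa_n\quad\text{and}\quad\sigma_2\ge n(n-1)/2 .
\end{equation}
Put $T=\tanh t$. The outer and inner parallel hypersurfaces at distance $t$ have principal curvatures
$$
\kappa_i^+=\frac{\kappa_i+T}{1+T\kappa_i}\ \ge T\qquad\text{and}\qquad \kappa_i^-=\frac{\kappa_i-T}{1-T\kappa_i},
$$
where we set $\kappa_i^-=+\infty$ if $T\kappa_i=1$.

\begin{lemma}\label{alg}
Assume \eqref{adm} and $0<T<1$.
\begin{enumerate}
\item[(a)] We have $\kappa_n\geq 1$ and $\kappa_n^+\ge1$. If $T^2\ge1/3$, then $\sum_i\kappa_i^+\ge(n-1)T+1/T$.
\item[(b)] If $T\kappa_n\le1$, then $\sum_{i}\kappa_i^-\ge n$ and $\sum_{i<n}\kappa_i^-\ge(n-2)T/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Maclaurin's inequality gives $\sum\kappa_i\ge n$, so $\kappa_n\ge1$ and $\kappa_n^+\ge1$. With $P(T)=\prod(1+T\kappa_i)$ we have $\sum\kappa_i^+=nT+(1-T^2)P'/P$ and $TP'-P\ge\sigma_2T^2-1$. Since $\sigma_2\ge3$, (a) follows.

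The function $f(\kappa)=(\kappa-T)/(1-T\kappa)$ is increasing and convex for $\kappa\le1/T$, and $f(1)=1$. Jensen's inequality gives the first part of (b). It also gives $\sum_{i<n}\kappa_i^-\ge(n-1)f(k)$, where $k$ is the mean of $\kappa_1,\dots,\kappa_{n-1}$. We may thus assume $k<1$. From
$$
n(n-1)\le2\sigma_2\le2(n-1)k\kappa_n+(n-1)(n-2)k^2
$$
and $\kappa_n\le1/T$ we obtain
$$
(k-T)\Big(\frac2T+(n-2)(k+T)\Big)\ge(n-2)(1-T^2).
$$
Hence $k>T$ and $1-Tk\le1-T^2$. The second factor on the left is at most $2(n-1)/T$, so $(n-1)f(k)\ge(n-2)T/2$.
\end{proof}

Now let $\phi$ be complete and admissible. The normal exponential map
$$
\Phi:E=M\times[0,\infty)\to\Hy^{n+1},\qquad \Phi(y,t)=\cosh t\,\phi(y)+\sinh t\,\nu(y),
$$
is a local diffeomorphism. The pulled back metric is at least $dt^2+g$, so it is complete. The Hessian of $t$ has eigenvalues $0,\kappa_1^+,\dots,\kappa_n^+$. For $y\in M$ let
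$$
O_y=\{x\in\Hy^{n+1}:\ip x{\nu(y)}>0\}
$$
be the open half-space on the outer side of the tangent hyperplane. The next lemma is a version of a standard fact on hyperbolic ends (cf.\ \cite{KP,Sm}).

\begin{lemma}\label{lift}
There is a section $s_y:O_y\to M\times(0,\infty)$ of $\Phi$ with $s_y(\Phi(y,t))=(y,t)$, and $s_y(x)$ is smooth in $(y,x)$. The function $t_y=t\circ s_y$ is convex and $1$-Lipschitz, and
$$
\dist(x,\partial O_y)\le t_y(x)\le\dist(x,\phi(y)).
$$
\end{lemma}

\begin{proof}
Since $\kappa_i^+\ge\tanh t$, the function $u=\sinh t$ satisfies $u''\ge u$ along unit speed geodesics of $E$. Let $c$ be a geodesic ray from $\phi(y)$ into $O_y$, and lift it to $E$ starting at $(y,0)$. By comparison, $u\ge\ip c{\nu(y)}>0$ along the lift. So the lift never returns to $\partial E$, and by completeness it exists for all time. These lifts define $s_y$, and the stated properties follow.
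\end{proof}

We will often use that two lifts through $\Phi$ of a map with connected domain agree everywhere or nowhere. In particular,
\begin{equation}\label{const}
s_y(x)\text{ is constant as $y$ moves along a path on which $x\in O_y$.}
\end{equation}

\section{Flat Faces of Limits of Hypersurfaces}

A limit of admissible hypersurfaces may have edges, and it may collapse. In this section we show that no face of such a limit contains a complete totally geodesic subspace $L$ of dimension $n-1$. Given $L$, write $\R^{1,n+1}=\R^{1,n-1}\oplus\R^2$ with $L\subset\R^{1,n-1}$, and put $\omega(\theta)=(\cos\theta,\sin\theta)\in\R^2$. We first exclude thin tubes that wind many times around $L$.

\begin{lemma}\label{tube}
There is a compact box $\mathcal B\subset L\times\R$ such that no sequence of admissible immersions $\phi_j:\mathcal B\to\Hy^{n+1}$ satisfies $(\phi_j,\nu_j)(x,\theta)\to(x,\omega(\theta))$ uniformly.
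\end{lemma}

\begin{proof}
Let $\lambda$ be the first Dirichlet eigenvalue of a ball $B_R\subset L$, with eigenfunction $\chi_0>0$. As $R\to\infty$ we have $\lambda\to(n-2)^2/4$, so $n-1+\lambda\to n^2/4$. Because $n\ge3$, we can fix $R$ and $\alpha\in(0,1)$ with
\begin{equation}\label{gap}
\frac{n-1+\lambda}{1-\alpha^2}<\frac{n(n-1)}2 .
\end{equation}
Take $\mathcal B=\overline B_{R+3}\times[-2\pi/\alpha,2\pi/\alpha]$ and suppose that such a sequence exists. Passing to very close outer parallel hypersurfaces, we may assume $A>0$ and $\sigma_2\ge n(n-1)/2-o(1)$. We drop the index $j$ and write
$$
\phi=c_1(x+p),\qquad\nu=c_2(a+\omega(\theta)),\qquad x\in L,\quad p\in\R^2,\quad a\in\R^{1,n-1}.
$$
Here $c_1,c_2\to1$ and $p,a\to0$, and the map $(x,\theta)$ converges uniformly to the identity of $\mathcal B$. Since $\nu$ is normal,
\begin{equation}\label{contact}
\ip ax+\ip p\omega=0,\qquad\ip a{dx}+\ip{dp}\omega=0 .
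\end{equation}
With $\zeta=\ip{dp}{\omega'}$, the fundamental forms are therefore
\begin{equation}\label{forms}
g=(1+o(1))(|dx|^2+\zeta^2),\qquad II=c_1c_2\big(\ip{dx}{da}+\zeta\,d\theta\big).
\end{equation}
As $II>0$, the map $(x,\theta)$ is a local diffeomorphism. For large $j$ it is proper over the simply connected set $B_{R+2}\times(-\pi/\alpha,\pi/\alpha)$, so it has a smooth right inverse there. We use $(x,\theta)$ as parameters on this set. Below, $\nabla$ and $\Delta$ act in the variable $x$.

Let $h=\ip p\omega=-\ip ax$. By \eqref{contact}, $h_\theta=\ip p{\omega'}$ and $d_xh=-\ip a{dx}$. Put
$$
W=hg_L-\nabla^2h,\qquad b=d_xh_\theta,\qquad r=h_{\theta\theta}+h .
$$
Then $W=\ip{d_xa}{dx}$, $b=-\ip{a_\theta}{dx}$ and $\zeta=b+r\,d\theta$. Hence $II=c_1c_2(W+r\,d\theta^2)$. It follows that $W>0$, $r>0$ and
\begin{equation}\label{II}
\frac{II}{c_1c_2}=W+\frac{(\zeta-b)^2}r=\max_{s\in\R}\big[W+2s(\zeta-b)-rs^2\big].
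\end{equation}

For each $\theta$ let $\bar h(\cdot,\theta)$ solve $\Delta\bar h=(n-1)\bar h$ in $B_{R+1}$ with $\bar h=h$ on $\partial B_{R+1}$. Since $\tr W=(n-1)h-\Delta h>0$, the maximum principle gives $h>\bar h$ in $B_{R+1}$. The function $\bar h_{\theta\theta}+\bar h$ solves the same equation as $\bar h$ with boundary values $r$, so it is positive. Since $h,h_\theta\to0$ uniformly, interior estimates give $\bar h\to0$ and $d_x\bar h_\theta\to0$ uniformly on $B_R$.

Let $\chi=\chi_0(x)\cos\alpha\theta$ on $B_R\times(-\frac\pi{2\alpha},\frac\pi{2\alpha})$. The quotient $(h-\bar h)/\chi$ attains a positive minimum $\tau$ at an interior point, and $\tau\to0$. Define $W^*,b^*,r^*$ as above from $h^*=\bar h+\tau\chi$. Then
$$
\tr W^*=\tau(n-1+\lambda)\chi,\qquad r^*\ge\tau(1-\alpha^2)\chi>0,\qquad b^*\to0 .
$$
At the minimum point $h-h^*$ vanishes and has nonnegative Hessian on $L\times\R$. That is,
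$$
W(v,v)-2s\,b(v)-rs^2\le W^*(v,v)-2s\,b^*(v)-r^*s^2\quad\text{for all }v,s .
$$
So at this point $W^*\ge W>0$, and \eqref{II} gives $II\le c_1c_2\big(W^*+(\zeta-b^*)^2/r^*\big)$. By \eqref{forms}, $g=(1+o(1))(|dx|^2+(\zeta-b^*)^2)$. Thus the ordered principal curvatures are at most $1+o(1)$ times the ordered eigenvalues of $W^*\oplus(1/r^*)$, and
$$
\sigma_2\le(1+o(1))\Big((\tr W^*)^2+\frac{\tr W^*}{r^*}\Big)\le\frac{n-1+\lambda}{1-\alpha^2}+o(1).
$$
This contradicts \eqref{gap}.
\end{proof}

Consider now complete admissible hypersurfaces $\phi_j:M_j\to\Hy^{n+1}$ and points $y_j\in M_j$ with $(\phi_j,\nu_j)(y_j)\to(o,e)$. Put $O=\{\ip xe>0\}$ and $\Pi=\partial O$. By Lemma \ref{lift}, a subsequence of $t_{y_j}$ converges locally uniformly on $O$. The limit $t_\infty$ extends to a convex $1$-Lipschitz function on $O\cup\Pi$, with $t_\infty\ge\dist(\cdot,\Pi)$ and $t_\infty(o)=0$. We call the closed convex set $F=\{t_\infty=0\}\subset\Pi$ a \emph{limit face}.

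\begin{theorem}\label{face}
For every limit face $F$ there is a complete totally geodesic subspace $L\subset\Pi$ of dimension $n-1$ with $F\subsetneq L$. In particular, $\Pi\setminus F$ is connected and dense in $\Pi$.
\end{theorem}

\begin{proof}
Put $m(t)=(n-1)\tanh t+\coth t$. By Lemma \ref{alg}(a), in the sense of distributions,
$$
\Delta t_\infty\ge1\ \text{ on }O,\qquad\Delta t_\infty\ge m(t_\infty)\ \text{ on }O^1=\{x\in O:\dist(x,\Pi)>1\}.
$$
Above an interior point of $F$ we would have $t_\infty=\dist(\cdot,\Pi)$, whose Laplacian tends to $0$ at $\Pi$. So $F$ has empty interior in $\Pi$, and being convex it lies in some $L$. Suppose $F=L$, and take $e=\omega(0)$.

Let $\delta=\dist(\cdot,L)$, so that $\Delta\delta=m(\delta)$. The function $w=\delta-t_\infty$ is nonnegative and vanishes on the ray from $o$ in the direction $e$. On the connected set $O^1$ it satisfies $\Delta w\le m(\delta)-m(t_\infty)\le Cw$. By the strong maximum principle $w=0$ on $O^1$. Each point of $O$ lies on a ray normal to $L$ that enters $O^1$, and $t_\infty$ is $1$-Lipschitz. Hence $t_\infty=\delta$ on all of $O$. By convexity, $\nabla t_{y_j}\to\nabla\delta$ locally uniformly on $O$.

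For $x\in L$ and $|\theta|<\pi/2$, let $z_j(x,\theta)\in M_j$ be the first component of
$$
s_{y_j}\big(\cosh1\cdot x+\sinh1\cdot\omega(\theta)\big).
$$
On any compact set and for large $j$, the map $z_j$ is a local diffeomorphism, because $\nabla t_{y_j}$ is transverse to $\{\delta=1\}$. The position and normal of $M_j$ at $z_j$ are recovered by following the geodesic in the direction $-\nabla t_{y_j}$ for time $t_{y_j}$. Therefore
\begin{equation}\label{conv}
(\phi_j,\nu_j)(z_j(x,\theta))\to(x,\omega(\theta))\quad\text{locally uniformly.}
\end{equation}

Next take $y_j^1=z_j(o,\pi/3)$ as base points. The sections $s_{y_j^1}$ and $s_{y_j}$ agree at the point that defines $y_j^1$, hence on their common domain. So a limit of $t_{y^1_j}$ equals $\delta$ on a wedge with edge $L$, and the new limit face contains $L$. The preceding argument applies to it and extends $z_j$ to $\theta<5\pi/6$. After finitely many such steps in both directions, $z_j$ is defined on the box $\mathcal B$ and satisfies \eqref{conv} there. The immersions $\phi_j\circ z_j$ contradict Lemma \ref{tube}.
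\end{proof}

\section{A Two-Point Function and Embeddedness}

Let $\phi$ be complete and admissible. The light cone map $\psi=\phi+\nu$ induces the horospherical metric $g_h=g((I+A)\cdot,(I+A)\cdot)$ of \cite{Eps1,EGM}. In this section $M$ carries $g_h$ and $M\times M$ carries the product metric. Since $A\ge0$, the metric $g_h$ is complete and $|d\phi|,|d\nu|\le1$. Put
$$
\psi^*=\phi-\nu,\qquad \mu=(A-I)(A+I)^{-1}.
$$
Then $-I\le\mu<I$, $\ip\psi{\psi^*}=-2$ and $d\psi^*=-d\psi\circ\mu$. The null vectors $\psi,\psi^*$ span the normal space of $\psi$, so
\begin{equation}\label{hesspsi}
\nabla^2\psi(X,X)=\tfrac12\big(|X|^2\psi^*-\mu(X,X)\psi\big).
\end{equation}
By the Gauss equation, the sectional curvatures of $g_h$ lie in $[-1,1]$. Define
$$
Q(y,y')=-\tfrac12\ip{\psi(y)}{\psi(y')}\ge0 .
$$
A prime will denote evaluation at the second point.

\begin{lemma}\label{index}
\begin{enumerate}
\item[(a)] There is $\eta>0$ such that $\nabla^2Q$ has an eigenvalue below $-\eta$ wherever $|Q-1|\le\eta$ and $|\nabla Q|\le\eta$.
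\item[(b)] For each compact interval $J\subset(1,\infty)$ there is $\eta>0$ such that $\nabla^2Q$ has two eigenvalues below $-\eta$ wherever $Q\in J$ and $|\nabla Q|\le\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose $Q>0$. We have $\psi'=\beta\psi+Q\psi^*-2\,d\psi(\nabla_yQ)$, where $\beta=|\nabla_yQ|^2/Q$ because $\psi'$ is null. The map $X\mapsto d\psi(X)-Q^{-1}d_yQ(X)\psi$ is an isometry of $T_yM$ onto $\{\psi,\psi'\}^\perp\cong\R^n$, and similarly for $T_{y'}M$. With these identifications \eqref{hesspsi} gives
$$
-2\nabla^2Q\big((X,Y),(X,Y)\big)=Q\mu(X,X)+2\ip XY+Q\mu'(Y,Y)+O\Big(\frac{|\nabla Q|^2}Q\Big)(|X|^2+|Y|^2).
$$
By compactness it suffices to consider the form
$$
N(X,Y)=c\,\mu(X,X)+2\ip XY+c\,\mu'(Y,Y),
$$
where $\mu,\mu'$ are limits of matrices arising from \eqref{adm}. We must show that $N$ has a positive direction if $c=1$, and is positive definite on a plane if $c>1$.

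Let $a,a'\in[0,1]$ be the largest eigenvalues of $\mu,\mu'$, with unit eigenvectors $v,v'$. Then $N(v,sv)>0$ for small $s>0$, which proves (a).

Let $c>1$. If $c^2aa'>1$, then $N$ is positive definite on the span of $(v,0)$ and $(0,v')$. Otherwise put $c_1=\max(1,c^2a')$ and $c_2=c^2/c_1$. Then $c_1,c_2\ge1$, $c_1a\le1$ and $c_2a'\le1$. After rescaling $X$ and $Y$ we may assume $N=c_1\mu(X,X)+2\ip XY+c_2\mu'(Y,Y)$. For $\epsilon>0$ put
$$
D=(1+\epsilon)I-c_1\mu,\qquad B=2D^{-1}-I,
$$
and define $D',B'$ in the same way from $c_2\mu'$. As $\epsilon\to0$, the eigenvalues of $B$ tend to $(1+c_1\mu_i)/(1-c_1\mu_i)\le+\infty$. If $c_1=1$, these limits are nonnegative. If $c_1>1$, then $a<1$, so $\mu$ comes from finite $\kappa_i$ satisfying \eqref{adm}. The limits are then the numbers $\kappa_i^-$ for $T=(c_1-1)/(c_1+1)$, and $T\kappa_n\le1$. By Lemma \ref{alg}(b) the smallest $n-1$ of them have positive sum.

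At least one of $c_1,c_2$ exceeds $1$. So for small $\epsilon$ the matrix $B+B'$ has positive trace on every hyperplane, and hence has two positive eigenvalues. Thus $G=D^{-1}+D'^{-1}=I+\frac12(B+B')$ has two eigenvalues greater than $1$. For $u\neq0$ in the span of the corresponding eigenvectors, take $X=D^{-1}u$ and $Y=D'^{-1}u$. Then
$$
N(X,Y)\ge|X+Y|^2-\ip{DX}X-\ip{D'Y}Y=\ip{(G^2-G)u}u>0 ,
$$
which proves (b).
\end{proof}

Let $\mathcal H_y=\{x:-\ip x{\psi(y)}<1\}$ be the outer tangent horoball. On its closure,
\begin{equation}\label{horo}
q(x,y):=\frac{\ip x{\nu(y)}}{-\ip x{\phi(y)}}\ \ge\ 1-\frac1{\cosh\dist(x,\phi(y))} .
\end{equation}
In particular $\mathcal H_y\subset O_y=\{q(\cdot,y)>0\}$. The function $q$ is $1$-Lipschitz in $x$, being a Klein coordinate, and $2$-Lipschitz in $y$, since $|d\phi|,|d\nu|\le1$.

Two horoballs $\mathcal H_y,\mathcal H_{y'}$ meet exactly when $Q<1$. Indeed, they are concentric if $Q=0$. If $Q>0$, the function $-\ip x{\psi+\psi'}$ has its minimum at $x=(\psi+\psi')/(2\sqrt Q)$, where $-\ip x\psi=-\ip x{\psi'}=\sqrt Q$.

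Call a pair with $Q<1$ \emph{matched} if $s_y=s_{y'}$ on the convex set $O_y\cap O_{y'}$. Write $\{Q<1\}=U_0\sqcup U_1$, where $U_0$ is the set of matched pairs. By \eqref{const} both sets are open, and $U_0$ contains the diagonal. Our goal is to show that $U_1$ is empty.

\begin{lemma}\label{sep}
There is $c>1$ such that no path in $\{Q<c\}$ joins $U_0$ to $U_1$.
\end{lemma}

\begin{proof}
We first show that $\dist(U_0,U_1)>0$. Otherwise there are paths $\gamma_j$ of length tending to $0$ from $(y_j,y_j')\in U_0$ to $(z_j,z_j')\in U_1$. Each $\gamma_j$ contains a pair $(w_j,w_j')$ with $Q=1$. After applying an isometry that depends on $j$, we have $\psi(w_j)=o+e$ and $\psi(w_j')=o-e$, for a fixed point $o$ and a fixed unit vector $e$ at $o$. We pass to subsequences freely.

Suppose $\phi(w_j)$ stays away from $o$. By \eqref{horo}, $q(o,w_j)\ge2s$ for some fixed $s>0$. At $x=\cosh s\cdot o-\sinh s\cdot e$ we then have $q(x,w_j)\ge s$ and, again by \eqref{horo}, $q(x,w_j')\ge1-1/\cosh s$. So for large $j$ the point $x$ lies in both half-spaces all along $\gamma_j$. By \eqref{const} the two ends of $\gamma_j$ are both matched or both unmatched, which is false. The same reasoning applies to $w'_j$. Hence
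$$
(\phi,\nu)\to(o,e)\quad\text{and}\quad(\phi',\nu')\to(o,-e)\quad\text{uniformly along }\gamma_j .
$$
Let $F\subset\Pi$ be a limit face for the base points $w_j$.

We claim that some point $p\in\Pi\setminus F$ is a limit of points $p_j\in O_{y_j}\cap O_{y_j'}$. Write $\nu_j=\nu(y_j)$ and $\nu_j'=\nu(y_j')$. The points $(\psi+\psi')/(2\sqrt Q)$ for the pairs $(y_j,y_j')$ lie in $O_{y_j}\cap O_{y_j'}$ and tend to $o$. So $\nu_j+\nu_j'\ne0$, and positive multiples of these vectors converge to some $\xi\ne0$ with $\ip o\xi\ge0$. Also $\ip e\xi=0$, because $\nu_j+\nu_j'\perp\nu_j-\nu_j'$. Hence $\ip\cdot\xi>0$ on a nonempty open subset of $\Pi$. By Theorem \ref{face} this subset contains a point $p\notin F$. Choose $p_j\to p$ with $\ip{p_j}{\nu_j-\nu_j'}=0$. Then $\ip{p_j}{\nu_j}=\ip{p_j}{\nu_j'}>0$ for large $j$, as claimed. In the same way we obtain $\tilde p\in\Pi\setminus F$ for the pairs $(z_j,z_j')$.

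By Theorem \ref{face} we can join $p$ to $\tilde p$ by a path $\Gamma\subset\Pi\setminus F$. On it $t_\infty\ge5\epsilon$ for some $\epsilon>0$. For $x\in\Gamma$ put $x^\pm=\cosh\epsilon\cdot x\pm\sinh\epsilon\cdot e$. For large $j$ the point $s_{w_j}(x^+)$ is at distance more than $3\epsilon$ from $\partial E$. The exponential map at this point gives a section $s_{j,x}$ of $\Phi$ over the ball $B_{3\epsilon}(x^+)$, which contains $x$ and $x^-$. By uniqueness of lifts, the equation
\begin{equation}\label{match}
s_{j,x}(x^-)=s_{w_j'}(x^-)
\end{equation}
holds for all $x\in\Gamma$ or for none. By \eqref{const}, $s_{y_j}(p^+)=s_{j,p}(p^+)$ and $s_{y_j'}(p^-)=s_{w_j'}(p^-)$. All the domains are convex, so $s_{y_j}(p_j)=s_{j,p}(p_j)$, while \eqref{match} holds at $p$ exactly when $s_{y_j'}(p_j)=s_{j,p}(p_j)$. Thus \eqref{match} holds at $p$ exactly when $(y_j,y_j')$ is matched. Likewise it holds at $\tilde p$ exactly when $(z_j,z_j')$ is matched. This is a contradiction.

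So $\dist(U_0,U_1)\ge4\delta$ for some $\delta\in(0,1)$. It remains to find $c>1$ such that every point of $\{Q<c\}$ is within distance $\delta$ of $\{Q<1\}$. If there is none, there are points $P_j\in M\times M$ with $Q(P_j)\to1$ and $Q\ge1$ on $\overline B_\delta(P_j)$. Choose $\epsilon_j\to0$ with $\epsilon_j\delta^2>Q(P_j)-1$. Then $Q(\exp_{P_j}v)+\epsilon_j|v|^2$ has an interior minimum on $\{|v|\le\delta\}$. By the curvature bound, $\exp_{P_j}$ is a local diffeomorphism there, and $|v|^2$ has bounded gradient and Hessian in the pulled back metric. At the minimum points $Q\to1$, $\nabla Q\to0$ and $\nabla^2Q\ge-o(1)$, contrary to Lemma \ref{index}(a).
\end{proof}

\begin{theorem}\label{embed}
A complete admissible hypersurface is simply connected and is properly embedded as the boundary of a convex body $K$. Moreover $t_y=\dist(\cdot,K)$ on $O_y$.
\end{theorem}

\begin{proof}
Suppose $U_1\ne\emptyset$, and join $P_0\in U_0$ to $P_1\in U_1$ by a path $\gamma$ in $M\times M$. Take $c$ from Lemma \ref{sep}, take $l>0$ with $Q<c+l$ on $\gamma$, and take $\eta$ from Lemma \ref{index}(b) for $J=[c,c+l]$. A complete manifold of bounded sectional curvature has a smooth proper nonnegative function with bounded gradient and Hessian \cite{Tam}. Composing it with a slowly varying cutoff, we get a compactly supported $\chi:M\times M\to[0,1]$ with $\chi=1$ on $\gamma$ and $l(|\nabla\chi|+|\nabla^2\chi|)<\eta$.

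Let $\tau_0\in[0,l]$ be the infimum of those $\tau\ge0$ for which $P_0$ and $P_1$ can be joined in $\{Q-\tau\chi<c\}$. Put $f=Q-\tau_0\chi$. Then $P_0$ and $P_1$ lie in different components of $\Omega=\{f<c\}$. This follows from Lemma \ref{sep} if $\tau_0=0$, and from the compactness of paths if $\tau_0>0$.

We claim that each point of $\{f=c\}$ lies in the closure of $\Omega$ and has a neighborhood meeting only one component of $\Omega$. This is clear at regular points. At a critical point, $\nabla^2f$ has two negative eigenvalues by Lemma \ref{index}(b). Choose coordinates $(u,v)\in\R^2\times\R^{2n-2}$ centered there, with $f$ strictly concave in $u$ for $|u|\le\epsilon$ and $|v|\le\epsilon'$. For small $\epsilon'$ the connected set $\{|u|=\epsilon,\ |v|\le\epsilon'\}$ lies in $\Omega$. By concavity, every point of $\Omega$ in this chart is joined to that set by a segment along which $f$ does not increase. This proves the claim.

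It follows that $\{f\le c\}$ is the union of two disjoint closed sets, one containing $P_0$ and the other $P_1$. Choose disjoint open neighborhoods of these sets. Since $\chi$ has compact support, they cover $\{Q-\tau\chi<c\}$ for all $\tau$ near $\tau_0$. This contradicts the definition of $\tau_0$. So $U_1=\emptyset$.

If $x=\Phi(y,t)=\Phi(y',t')$ with $t,t'>0$, then $x\in\mathcal H_y\cap\mathcal H_{y'}$. The pair is matched, so $(y,t)=s_y(x)=s_{y'}(x)=(y',t')$. Hence $\Phi$ is a diffeomorphism from $M\times(0,\infty)$ onto $\bigcup_yO_y$. The complement $K$ of this union is closed and convex. It contains $\phi(M)$, since otherwise some points $\Phi(y,t)$ with small $t>0$ would have a second preimage. As $K\cap O_y=\emptyset$, the point of $K$ nearest to $\Phi(y,t)$ is $\phi(y)$. Thus $t_y=\dist(\cdot,K)$. Every point of $\partial K$ is nearest to some exterior point, so $\partial K=\phi(M)$.

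If $\phi(y)=\phi(y')$, then $\nu(y')=\pm\nu(y)$, because $O_{y'}$ misses $\phi(M)$. The minus sign would put $\phi(M)$ in a hyperplane. So $\Phi(y,1)=\Phi(y',1)$ and $y=y'$. The map $\Phi(\cdot,1)$ is a homeomorphism onto the closed set $\{\dist(\cdot,K)=1\}$, so $\phi$ is proper. Finally, the same argument shows that the universal cover of $M$ is embedded, so $M$ is simply connected.
\end{proof}

\section{Minimal Varieties and Proof of Main Theorem}

Let $K$ be as in Theorem \ref{embed}, and put $\Sigma=\partial K$ and $\Lambda=\partial_\infty K\supset\partial_\infty\Sigma$. Let $\rho$ be the signed distance to $\Sigma$, positive inside $K$.

We use upper barriers for $\rho$ in the manner of Calabi. Let $\rho(x)>0$, let $y\in\Sigma$ be a nearest point, and put $T=\tanh\rho(x)$. Then $T\kappa_n(y)\le1$. Take a small hypersurface tangent to $\Sigma$ at $y$ with shape operator $A-\epsilon I$ there, where $0<\epsilon<1$. It lies outside the interior of $K$, and $x$ is not focal for it. Its normal distance function $\rho_\epsilon$ is therefore smooth near $x$, and $\rho_\epsilon\ge\rho$ with equality at $x$. At $x$ we have $-\nabla^2\rho_\epsilon=B_\epsilon\oplus0$, where $B_\epsilon$ acts on $\nabla\rho_\epsilon^\perp$ and its eigenvalues increase to $\kappa_i^-$ as $\epsilon\to0$. By Lemma \ref{alg}(b), for small $\epsilon$,
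\begin{equation}\label{barrier}
B_\epsilon\ge-I,\qquad\tr B_\epsilon\ge n-o(1),\qquad\tr_PB_\epsilon\ge T/4\quad\text{for all $(n-1)$-planes }P\perp\nabla\rho_\epsilon .
\end{equation}

\begin{lemma}\label{super}
There is a positive superharmonic function $u$ on $\Hy^{n+1}$ with $u\ge c\,e^{n\rho}$ on $K$ for some $c>0$.
\end{lemma}

\begin{proof}
Let $u=U(\rho)$, where $U(-\infty)=0$, $U'(s)=\cosh^{-n}s$ for $s\le0$, and $U'(s)=e^{ns}$ for $s\ge0$. Outside $K$ we have $\Delta\rho=-\sum\kappa_i^+\le-n\tanh|\rho|$. Inside $K$ we have $\Delta\rho\le-n$ in the barrier sense, by \eqref{barrier}. So $u$ is superharmonic on both sides of $\Sigma$, and it is $C^1$ and piecewise smooth near $\Sigma$.
\end{proof}

We recall a notion from \cite{Wh}. A relatively closed subset $S$ of an open set is an \emph{$(n-1,0)$-set} if the following holds: whenever the restriction to $S$ of a $C^2$ function $f$ has a local maximum at $x$, there is an $(n-1)$-plane $P$ at $x$ with $\tr_P\nabla^2f\le0$. Applying this to $e^{Nf}$ and letting $N\to\infty$, we see that $P$ can be taken orthogonal to $\nabla f$.

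\begin{theorem}[{\cite[Sections 2 and 3]{Wh}}]\label{white}
The support of a stationary $(n-1)$-varifold is an $(n-1,0)$-set. A local Hausdorff limit of $(n-1,0)$-sets is an $(n-1,0)$-set.
\end{theorem}

The next lemma shows that $K$ thickens at a linear rate along any such set.

\begin{lemma}\label{thick}
Let $V$ be an open half-space, let $d=\dist(\cdot,\partial V)$, and let $S\subset K\cap V$ be an $(n-1,0)$-set in $V$. There is $d_0$ such that $\rho\ge\frac34(d-d_0)$ on $S$.
\end{lemma}

\begin{proof}
We first find $d_0\ge1$ and $\rho_0>0$ with $\rho\ge\rho_0$ on $S\cap\{d\ge d_0\}$. If there are none, take $x_j\in S$ with $d(x_j)\to\infty$ and $\rho(x_j)\to0$, and nearest points $y_j\in\Sigma$. Move $x_j$ to a fixed point $o$ by isometries and pass to a subsequence. The normals at $y_j$ converge to some $e$, and we get a limit face $F\subset\Pi=\{\ip xe=0\}$. The images of $S$ converge to an $(n-1,0)$-set $S_\infty\ni o$ in all of $\Hy^{n+1}$, on which $\ell=-\ip\cdot e\ge0$. Since $S\subset K$ and $t_{y_j}=\dist(\cdot,K)$, the set $Z=S_\infty\cap\Pi$ lies in $F$.

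The set $Z$ is again an $(n-1,0)$-set. Indeed, let $f|_Z$ have a local maximum at $x$, which we may assume strict after subtracting $\dist(\cdot,x)^4$. Let $x_N$ maximize $f-N\ell$ on the part of $S_\infty$ in a small closed ball about $x$. Then $x_N\to x$ and $N\ell(x_N)\to0$ as $N\to\infty$. The Hessian of $\ell$ is $\ell$ times the metric, so the required inequality passes to the limit.

By Theorem \ref{face}, $Z\subsetneq L$ for some $L$. Choose $p\in L\setminus Z$ and a point $x\in Z$ nearest to $p$. The function
$$
f=e^{-N\dist(\cdot,p)}+N'\dist(\cdot,L)^2
$$
has its maximum on $Z$ at $x$, and its Hessian there respects the splitting $T_xL\oplus T_xL^\perp$. If $N>(n-2)\coth\dist(x,p)$, the trace on $T_xL$ is positive. For large $N'$ this trace is the sum of the smallest $n-1$ eigenvalues. This contradiction gives $d_0$ and $\rho_0$.

Put $b=\frac14\tanh\rho_0$. Let $h$ be any bounded smooth function on $[d_0,\infty)$ with $h(d_0)=0$, $0\le h'\le\frac34$ and $|h''|\le b/4$. Let $v=\log\cosh\dist(\cdot,o)$, which has $|\nabla v|\le1$ and $|\nabla^2v|\le1$. For $\eta>0$ the function $h(d)-\eta v-\rho$ attains its maximum on $S\cap\{d\ge d_0\}$, if this set is nonempty. Suppose it does so at a point with $d>d_0$. Then $f=h(d)-\eta v-\rho_\epsilon$ has a local maximum on $S$ there, so $\tr_P\nabla^2f\le0$ for some $(n-1)$-plane $P\perp\nabla f$.

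Let $s$ be the length of the projection of $\nabla\rho_\epsilon$ to $P$, so that $s\le h'+\eta$. The plane $P$ is spanned by an $(n-2)$-plane $P_0\perp\nabla\rho_\epsilon$ and a vector $s\nabla\rho_\epsilon+\sqrt{1-s^2}\,w$, where $w$ is a unit vector orthogonal to $P_0$ and $\nabla\rho_\epsilon$. By \eqref{barrier},
$$
-\tr_P\nabla^2\rho_\epsilon=(1-s^2)\tr_{P_0\oplus\R w}B_\epsilon+s^2\tr_{P_0}B_\epsilon\ge(1-s^2)b-(n-2)s^2 .
$$
Since $\tanh d\ge\frac34\ge h'$, we also have
$$
\tr_P\nabla^2h(d)\ge(n-2)h'\tanh d-|h''|\ge(n-2)h'^2-b/4 .
$$
Adding, we get $\tr_P\nabla^2f\ge\frac7{16}b-\frac14b-C\eta$, which is positive for small $\eta$. So the maximum occurs where $d=d_0$, and it is nonpositive. Letting $\eta\to0$ gives $\rho\ge h(d)$. Finally, $h$ can be chosen equal to $\frac34(d-d_0)$ on any bounded interval.
\end{proof}

For a point $o$ and a set $S$, let $X_r\subset\Sp^n$ denote the radial projection from $o$ of $S\cap\partial B_r(o)$.

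\begin{lemma}\label{span}
Suppose $\dim\Lambda\ge n-2$. Then there are an open half-space $V$ with open ball $D$ at infinity, a point $o\in\partial V$, a piecewise smooth $1$-cycle $\gamma$ in $D$, and an $(n-1,0)$-set $S\subset K\cap V$ in $V$, with the following property. For all large $r$, the set $X_r$ avoids a fixed neighborhood of $\gamma$ and meets every $2$-chain in $D$ bounded by $\gamma$.
\end{lemma}

\begin{proof}
We use two facts from dimension theory \cite{HW}. A compact metric space of finite dimension has compact subsets of every smaller dimension. Its dimension is the largest $k$ such that $H_c^k(U;\Z)\ne0$ for some open subset $U$.

Choose a compact $\Lambda'\subset\Lambda$ of dimension $n-2$. Since $H_c^{n-1}$ vanishes on open subsets of $\Lambda'$, the Mayer--Vietoris sequence shows that the vanishing of $H_c^{n-2}$ passes to unions of open sets. So $H_c^{n-2}(\Lambda'\cap D;\Z)\ne0$ for some round ball $D$. By Alexander duality there is a $1$-cycle $\gamma$ that is nonzero in $H_1(D\setminus\Lambda';\Z)$. We work in the Klein model, with $o$ the center, $D$ the upper hemisphere and $V$ the upper half-ball.

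For small $\epsilon>0$ let $Y$ be a subcomplex of a smooth triangulation of $\overline D$ that contains $\Lambda'\cap\overline D$ and lies in its $\epsilon$-neighborhood. The group $H_1(D\setminus Y;\Z)$ is finitely generated, and $\gamma$ is nonzero in it. So some homomorphism to a finite cyclic group $\Z_m$ is nonzero on $\gamma$. By duality,
$$
H^1(D\setminus Y;\Z_m)\cong H_{n-2}(Y,Y\cap\partial D;\Z_m).
$$
We thus get a simplicial $(n-2)$-chain $Z$ mod $m$ in $Y$, with boundary in $\partial D$, whose linking number with $\gamma$ is nonzero.

Shrink $Z$ to $(1-\epsilon)Z$. If it has boundary, close it up by a cone in $\partial V$ whose vertex lies on that boundary. By \cite[4.2.26]{Fed} the resulting cycle bounds a rectifiable chain $T_\epsilon$ mod $m$ of least hyperbolic mass in the convex hull of its support. The nearest point projection to this hull does not increase mass. So $T_\epsilon$ is minimizing in $\Hy^{n+1}$, and its varifold is stationary away from its boundary.

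Add to $T_\epsilon$ the radial collar between $(1-\epsilon)Z$ and $Z$. The boundary of the sum is $Z$ plus a chain in the flat face of the closed half-ball. It has nonzero linking number with $\gamma$ in the boundary sphere of the half-ball. Hence the support of the sum meets every $2$-chain in $V\cup D$ bounded by $\gamma$.

Let $\overline S$ be a Euclidean Hausdorff limit, as $\epsilon\to0$, of the unions of $\operatorname{spt}T_\epsilon$ with the collars. It meets the same $2$-chains, and it lies in the convex hull of $\Lambda'$. So $S=\overline S\cap V$ lies in $K$, and it is an $(n-1,0)$-set in $V$ by Theorem \ref{white}. The compact set $\overline S$ misses a Euclidean neighborhood of $\gamma$. Given a $2$-chain in $D$ bounded by $\gamma$, project it radially to $\partial B_r(o)$ and add the radial collar of $\gamma$. For large $r$ this collar misses $\overline S$, so the projected chain meets $S$.
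\end{proof}

\begin{proof}[Proof of the Main Theorem]
By Theorem \ref{embed} it remains to show that $\dim\Lambda\le n-3$. Suppose not, and take $V,D,o,\gamma,S$ from Lemma \ref{span}. Below, $c$ and $C$ are positive constants independent of $r$.

Identify $D$ smoothly with $\R^n$ and fix a piecewise smooth $2$-chain $\Gamma$ bounded by $\gamma$. For $v$ in a fixed small ball of $\R^n$, the annulus between $\gamma$ and $\gamma+v$ misses $X_r$. So $\Gamma+v$ meets $X_r$ for all large $r$. These translates lie in a compact set $D_0\subset D$. The set of $v$ for which $\Gamma+v$ meets a given ball of radius $\delta$ has measure at most $C\delta^{n-2}$. Hence a maximal $\delta$-separated subset of $X_r\cap D_0$ has at least $c\,\delta^{2-n}$ points, and the $\delta$-neighborhood of $X_r\cap D_0$ in $\Sp^n$ has measure at least $c\,\delta^2$.

Take $\delta=e^{-r}$. Then a fraction at least $c\,e^{-2r}$ of the sphere $\partial B_r(o)$ lies within bounded distance of points of $S$ at which $\dist(\cdot,\partial V)\ge r-C$. By Lemma \ref{thick}, $\rho\ge\frac34r-C$ on this part of the sphere. The mean value inequality for the function $u$ of Lemma \ref{super} gives
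$$
u(o)\ge c\,e^{(3n/4-2)r}\quad\text{for all large }r .
$$
Since $n\ge3$, this is impossible.
\end{proof}

\begin{proof}[Proof of the Corollary]
Nonnegative Ricci curvature gives $\kappa_i\sum_j\kappa_j>0$ for all $i$. So the hypersurface is admissible for the normal with positive mean curvature, and it is properly embedded by the Main Theorem. The rest of (1) is then the main theorem of \cite{BMQ2}: a complete, noncompact, properly embedded hypersurface with nonnegative Ricci curvature and $n\ge3$ has at most two points at infinity, and is a tube about a geodesic if it has two.

For (2), lift the immersion to the universal covers. The lift is injective by the Main Theorem, and it is invariant under the kernel of the map on fundamental groups. So this kernel is trivial.
\end{proof}

\begin{thebibliography}{99999}
\footnotesize

\bibitem[AC1]{AlCu} S. Alexander and R. J. Currier, {\it Nonnegatively curved hypersurfaces of hyperbolic space and subharmonic functions}, J. London Math. Soc. (2) {\bf 41} (1990), 347--360.

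\bibitem[AC2]{AlCu2} S. Alexander and R. J. Currier, {\it Hypersurfaces and nonnegative curvature}, Proc. Sympos. Pure Math. {\bf 54} (3) (1993), 37--44.

\bibitem[BMQ1]{BMQ1} V. Bonini, S. Ma and J. Qing, {\it On nonnegatively curved hypersurfaces in $\Hy^{n+1}$}, Math. Ann. {\bf 372} (2018), 1103--1120.

\bibitem[BMQ2]{BMQ2} V. Bonini, S. Ma and J. Qing, {\it Hypersurfaces with nonnegative Ricci curvature in hyperbolic space}, arXiv:1709.00091.

\bibitem[CL]{CL} O. Chodosh and C. Li, {\it Generalized soap bubbles and the topology of manifolds with positive scalar curvature}, arXiv:2008.11888.

\bibitem[dCW]{dCW} M. do Carmo and F. Warner, {\it Rigidity and convexity of hypersurfaces in spheres}, J. Diff. Geom. {\bf 4} (1970), 133--144.

\bibitem[E1]{Eps1} C. L. Epstein, {\it Envelopes of horospheres and Weingarten surfaces in hyperbolic 3-space}, unpublished manuscript.

\bibitem[E2]{Eps2} C. L. Epstein, {\it The asymptotic boundary of a surface imbedded in $\Hy^3$ with nonnegative curvature}, Michigan Math. J. {\bf 34} (1987), 227--239.

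\bibitem[EGM]{EGM} J. M. Espinar, J. A. G\'alvez and P. Mira, {\it Hypersurfaces in $\Hy^{n+1}$ and conformally invariant equations: the generalized Christoffel and Nirenberg problems}, J. Eur. Math. Soc. {\bf 11} (2009), 903--939.

\bibitem[F]{Fed} H. Federer, {\it Geometric Measure Theory}, Springer, New York, 1969.

\bibitem[G]{Gr} M. Gromov, {\it Sign and geometric meaning of curvature}, Rend. Sem. Mat. Fis. Milano {\bf 61} (1991), 9--123.

\bibitem[HW]{HW} W. Hurewicz and H. Wallman, {\it Dimension Theory}, Princeton Univ. Press, 1941.

\bibitem[KP]{KP} R. S. Kulkarni and U. Pinkall, {\it A canonical metric for M\"obius structures and its applications}, Math. Z. {\bf 216} (1994), 89--129.

\bibitem[LUY]{LUY} M. Lesourd, R. Unger and S.-T. Yau, {\it Positive scalar curvature on noncompact manifolds and the Liouville theorem}, arXiv:2009.12618.

\bibitem[Sa]{Sack} R. Sacksteder, {\it On hypersurfaces with no negative sectional curvatures}, Amer. J. Math. {\bf 82} (1960), 609--630.

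\bibitem[SY]{SY} R. Schoen and S.-T. Yau, {\it Conformally flat manifolds, Kleinian groups and scalar curvature}, Invent. Math. {\bf 92} (1988), 47--71.

\bibitem[Sh]{Sha} J.-P. Sha, {\it $p$-convex Riemannian manifolds}, Invent. Math. {\bf 83} (1986), 437--447.

\bibitem[Sm]{Sm} G. Smith, {\it Moduli of flat conformal structures of hyperbolic type}, Geom. Dedicata {\bf 154} (2011), 47--80.

\bibitem[T]{Tam} L.-F. Tam, {\it Exhaustion functions on complete manifolds}, in Recent Advances in Geometric Analysis, Adv. Lect. Math. {\bf 11}, International Press, 2010, 211--215.

\bibitem[Wh]{Wh} B. White, {\it Controlling area blow-up in minimal or bounded mean curvature varieties}, J. Diff. Geom. {\bf 102} (2016), 501--535.

\bibitem[Wu]{Wu} H. Wu, {\it Manifolds of partially positive curvature}, Indiana Univ. Math. J. {\bf 36} (1987), 525--548.

\bibitem[YZ]{YZ} J. You and H. Zhang, {\it Immersed hypersurfaces with positive first Newton transformation}, arXiv:2609.26665.

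\end{thebibliography}
\end{document}
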